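\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the five distance theorem for an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mironov and Musin proved that a finite Kronecker sequence on a two-dimensional
torus has at most five nearest-neighbour distances, whichever norm is used to
measure them. We give a proof of about one page that needs only the triangle
inequality and the pigeonhole principle. It follows Shulga's parity argument
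for inner-product norms, with the parallelogram law replaced by an inequality
that comes from the linear dependence of three vectors in a plane. No angular
measure, strict convexity or approximation of the norm is involved. We also
give an elementary proof that five distances occur for every norm and every
number of points $N\geq9$.
\end{abstract}

\section{Introduction}

Fix a full-rank lattice $L\subset\R^d$ and a vector $\alpha\in\R^d$. The
multiples $\alpha,2\alpha,\ldots$, reduced modulo $L$, form a \emph{Kronecker
sequence}. For $d=1$, the three gap theorem says that the arcs cut out of the
circle by the first $N$ terms have no more than three lengths. In higher
dimensions one counts distances to nearest neighbours instead. Given a norm
$\|\cdot\|$, we use the convention of~\cite{HM,MM} and put
\[
 \delta_{n,N}=\min\bigl\{\|(n-m)\alpha-\ell\|:\
   1\leq m\leq N,\ \ell\in L,\ (n-m)\alpha-\ell\neq0\bigr\}
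\]
and
\[
 g_N^{\|\cdot\|}(\alpha,L)=\#\{\delta_{n,N}:1\leq n\leq N\}.
\]

Haynes and Marklof~\cite{HM} showed that the largest value of this count in the
Euclidean plane is five. As Shutov~\cite{Shutov} observed, on the standard
torus the upper bound can also be read off from work of
Chevallier~\cite{Chevallier} and Romanov~\cite{Romanov} on best simultaneous
approximations. The maximum norm was treated by Chevallier~\cite{Chevallier}
and by Haynes and Ramirez~\cite{HR}. Dettmann~\cite{Dettmann} found five
distances for each planar $\ell_p$-norm and conjectured that there are never
more. Shulga~\cite{Shulga} obtained the bound $2^d+1$ for inner-product norms
in every dimension. His proof reduces best approximation vectors modulo $2$, a
device that goes back to Lagarias~\cite{Lagarias}, and then applies a form of
the parallelogram law. He notes that it does not directly extend to other
norms. The planar problem was settled for all norms by Mironov and Musin, and
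the purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Mironov and Musin~\cite{MM}]\label{thm:main}
For every norm on $\R^2$, every full-rank lattice $L\subset\R^2$, every
$\alpha\in\R^2$ and every $N\geq1$,
\[
 g_N^{\|\cdot\|}(\alpha,L)\leq5.
\]
\end{theorem}

They also showed that every norm attains this bound with $N=17$. We recover
that result in the following form, where the threshold $9$ is best possible.

\begin{theorem}\label{thm:sharpness}
Given a norm on $\R^2$ and an integer $N\geq9$, one can choose a full-rank
lattice $L\subset\R^2$ and $\alpha\in\R^2$ with
\[
 g_N^{\|\cdot\|}(\alpha,L)=5.
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{MM} carries the angular argument
of Haynes and Marklof over to strictly convex planes. It relies on the
existence of a proper Brass measure, a monotonicity lemma for chords and a cone
lemma, and it reaches general norms by a limit. We use none of these. The
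reduction to best approximations below is essentially Chevallier's. The
counting modulo $2$ and the use of signed half-sums of three approximations are
Shulga's; see also Shatunov~\cite{Shatunov}. What we add is that in the plane
the elementary Lemma~\ref{lem:three} can take the place of the parallelogram
law, provided that the last half-sum is compared with the middle one of the
three approximations rather than with the best one.

For Theorem~\ref{thm:sharpness} we perturb a periodic orbit, as is done
in~\cite{MM} following~\cite{Dettmann}. An extreme point of the unit ball and
the intermediate value theorem replace the Brass measure and the smooth points
used in~\cite{MM}. Neither of our proofs depends on a result from the papers
cited.

\section{An auxiliary lemma}

The following inequality is all the geometry that Theorem~\ref{thm:main}
requires.

\begin{lemma}\label{lem:three}
Any three vectors in a normed plane, not necessarily distinct, can be labelled
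$x,y,z$ so that their half-sum $\sigma=\frac12(x+y+z)$ satisfies
\[
 \|\sigma-x\|+\|\sigma-y\|\leq\|x\|+\|y\|.
\]
\end{lemma}

\begin{proof}
Take a nontrivial linear relation among the three vectors, and let $z$ be one
whose coefficient has the largest absolute value. Then $z=sx+ty$ with
$|s|,|t|\leq1$, and so
\begin{align*}
 2\|\sigma-x\|&=\|(s-1)x+(t+1)y\|\leq(1-s)\|x\|+(1+t)\|y\|,\\
 2\|\sigma-y\|&=\|(s+1)x+(t-1)y\|\leq(1+s)\|x\|+(1-t)\|y\|.
\end{align*}
Add the two lines.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We show first that six distances would produce five record approximations
whose denominators are within a factor of two of each other, and then that five
such records cannot exist.

\subsection{From distances to records}

Consider the group
\[
 \Lambda=\{(k,k\alpha+\ell):k\in\Z,\ \ell\in L\}\subset\Z\times\R^2,
\]
which is isomorphic to $\Z\times L\cong\Z^3$. For integers $j\geq0$ put
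\[
 D(j)=\min\{\|v\|:(k,v)\in\Lambda,\ 0\leq k\leq j,\ v\neq0\}.
\]
The minimum exists because $v$ ranges over the nonzero points of finitely many
cosets of $L$. Clearly $D$ is nonincreasing. In the definition of
$\delta_{n,N}$ the difference $n-m$ runs from $n-N$ to $n-1$. Since
$\Lambda=-\Lambda$, it follows that $\delta_{n,N}=D(\max\{n-1,N-n\})$, and
therefore
\begin{equation}\label{eq:count}
 g_N^{\|\cdot\|}(\alpha,L)=\#\{D(j):\lfloor N/2\rfloor\leq j\leq N-1\}.
\end{equation}

Call $(q,v)\in\Lambda$ a \emph{record} if $q\geq1$ and
\begin{equation}\label{eq:record}
 \|u\|>\|v\|\qquad\text{for all }(k,u)\in\Lambda\text{ with }0<k<q.
\end{equation}

\begin{lemma}\label{lem:records}
If $g_N^{\|\cdot\|}(\alpha,L)\geq6$, then there are five records $(q_i,v_i)$
with $q_1<\cdots<q_5<2q_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, at least five integers $q$ with $N/2<q<N$ satisfy
$D(q)<D(q-1)$. For each of them there is an element $(q,v)\in\Lambda$ with
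$\|v\|=D(q)$, and it suffices to check that this is a record. Let
$(k,u)\in\Lambda$ with $0<k<q$. If $u=0$, then $(q-k,v)\in\Lambda$, which gives
the false inequality $D(q-1)\leq D(q)$. Hence $u\neq0$, and
$\|u\|\geq D(q-1)>\|v\|$.
\end{proof}

\subsection{Counting modulo two}

\begin{proposition}\label{prop:five}
Any five records $w_i=(q_i,v_i)$ with $q_1<\cdots<q_5$ satisfy $q_5\geq2q_1$.
\end{proposition}

\begin{proof}
Suppose that $q_5<2q_1$. By \eqref{eq:record} we have
$\|v_1\|>\cdots>\|v_5\|$. The group $\Lambda/2\Lambda$ has eight elements, so
two of the ten entries in the lists
\[
 w_1,\ \ldots,\ w_5\qquad\text{and}\qquad w_1+w_5,\ \ldots,\ w_5+w_5
\]
are congruent modulo $2\Lambda$.

\smallskip
\emph{Case 1: they are in the same list.} Then $\frac12(w_j-w_i)\in\Lambda$ for
some $i<j$. But
\[
 0<\tfrac12(q_j-q_i)<q_1\qquad\text{and}\qquad
 \bigl\|\tfrac12(v_j-v_i)\bigr\|\leq\|v_1\|,
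\]
which is impossible because $w_1$ is a record.

\smallskip
\emph{Case 2: they are in different lists.} Then
$(h,\sigma)=\frac12(w_i+w_j+w_5)\in\Lambda$ for some $i\leq j\leq5$. The integer
$h$ is the mean of $q_5$ and the larger number $q_i+q_j$. Thus $q_5<h<q_i+q_j$,
which gives
\[
 0<h-q_5\leq h-q_j<q_i,\qquad 0<h-q_i<q_j.
\]
These three differences are the first coordinates of the elements
$(h,\sigma)-w_5$, $(h,\sigma)-w_j$ and $(h,\sigma)-w_i$ of $\Lambda$. Since
$w_i$ and $w_j$ are records,
\[
 \|\sigma-v_5\|>\|v_i\|,\qquad
 \|\sigma-v_j\|>\|v_i\|,\qquad
 \|\sigma-v_i\|>\|v_j\|.
\]
As $\|v_i\|\geq\|v_j\|\geq\|v_5\|$, any two of the left-hand sides add up to
more than $\|v_i\|+\|v_j\|$, while any two of $\|v_i\|,\|v_j\|,\|v_5\|$ add up to
at most $\|v_i\|+\|v_j\|$. This contradicts Lemma~\ref{lem:three} for the
vectors $v_i,v_j,v_5$.
\end{proof}

Lemma~\ref{lem:records} and Proposition~\ref{prop:five} together prove
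Theorem~\ref{thm:main}.\qed

\begin{remark}
The same two cases extend a known growth estimate to all planar norms. Let
$\alpha$ have infinite order modulo $L$, and let $1=q_1<q_2<\cdots$ now be all
the integers $q$ at which the distance from $q\alpha$ to $L$ reaches a new
strict minimum. Then
\[
 q_{n+4}\geq q_n+\min\{2q_{n+1},\,q_{n+2}\}.
\]
Shatunov~\cite{Shatunov} proved this for inner-product norms, strengthening
inequalities of Romanov and Shulga, and we follow his count. Choose a shortest
$v_n\in q_n\alpha+L$, so that $w_n=(q_n,v_n)$ is a record. Suppose that the
estimate fails for five consecutive terms, and renumber them $1,\ldots,5$. They
are distinct modulo $2\Lambda$: otherwise some $\frac12(w_j-w_i)\in\Lambda$ would
have first coordinate in $(0,q_2)$ and second coordinate shorter than $v_1$,
against the definition of $q_2$. Hence $2w_5$, $w_3+w_4$, $w_3+w_5$, $w_4+w_5$
are also distinct modulo $2\Lambda$, and one of them is congruent to one of
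$w_1,\ldots,w_5$. So $w_i+w_j+w_k\in2\Lambda$ for some $i\leq j\leq k$ with
$j\geq3$. Now $q_k<q_1+q_3\leq q_i+q_j$, and Case~2, with $k$ in place of $5$,
gives a contradiction.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharpness}}

By \eqref{eq:count} there are at most $\lceil N/2\rceil$ distances, so the
condition $N\geq9$ is necessary. The construction starts from a lattice with
exactly two pairs of shortest vectors.

\begin{lemma}\label{lem:directions}
There are linearly independent unit vectors $a,b$ with $\|a+b\|=\|a-b\|$ such
that all points of $\Z a+\Z b$ other than $0,\pm a,\pm b$ have norm greater
than $1$.
\end{lemma}

\begin{proof}
Let $a$ be an extreme point of the closed unit ball. As $b$ moves along the unit
circle from $a$ to $-a$, the difference $\|a+b\|-\|a-b\|$ passes from $2$ to
$-2$, so it vanishes at some $b\neq\pm a$. The points $a+b$ and $a-b$ have the
extreme point $a$ as their midpoint, so they cannot both lie in the ball. Their
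common norm therefore exceeds $1$. As in~\cite{MM}, for integers
$|s|\geq|t|\geq1$ the triangle inequality now yields
\[
 \|sa+tb\|\geq|s|\,\|a\pm b\|-(|s|-|t|)>|t|\geq1.
\]
The case $|t|\geq|s|\geq1$ is symmetric, and the case $st=0$ is clear.
\end{proof}

Next we split the four vectors $\pm a,\pm b$ into four different lengths.

\begin{lemma}\label{lem:split}
After replacing $b$ by $-b$ if necessary, there are triples of vectors
$(x,y,e)$ arbitrarily close to $(a,b,0)$ such that
\begin{equation}\label{eq:order}
 \|x\|>\|y\|>\|e-y\|>\|e-x\|>0.
\end{equation}
\end{lemma}

\begin{proof}
The function $f(t)=\|b+ta\|$ is convex and $1$-Lipschitz, with $f(0)=1$ and
$f(1)=f(-1)$. Choose the sign of $b$ so that $f(\varepsilon)\geq f(-\varepsilon)$
for arbitrarily small $\varepsilon\in(0,\frac13)$, and take such an
$\varepsilon$. We have $f(\varepsilon)<f(-\varepsilon)+2\varepsilon$, since
otherwise convexity would give
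\[
 f(1)\geq f(-\varepsilon)+1+\varepsilon>f(-\varepsilon)+1-\varepsilon\geq f(-1).
\]
Pick $\rho$ with $f(\varepsilon)<\rho<f(-\varepsilon)+2\varepsilon$, and set
$x=\rho a$, $y=b+\varepsilon a$, $e=2\varepsilon a$. This triple tends to
$(a,b,0)$ as $\varepsilon\to0$, and the four norms in \eqref{eq:order} are
\[
 \rho>f(\varepsilon)\geq f(-\varepsilon)>\rho-2\varepsilon>0.
\]
Moving $e$ slightly towards $y$ makes the second inequality strict and
preserves the others.
\end{proof}

Let $N\geq9$, and put $q=\lfloor N/2\rfloor+1$ and $p=2q+3$. Note that
$q+3\leq N-1$. For a triple as in Lemma~\ref{lem:split}, define
\[
 \alpha=y-x,\qquad L=\Z(x-q\alpha)+\Z(e-p\alpha).
\]
The generators of $L$ are linearly independent when $(x,y,e)=(a,b,0)$, and
hence for all nearby triples. The group $\Lambda$ is generated by $(1,\alpha)$,
$(q,x)$ and $(p,e)$, or equally by $(q,x)$, $(q+1,y)$ and $(p,e)$. Its elements
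are therefore
\[
 (k,v)=\bigl(sq+t(q+1)+mp,\ sx+ty+me\bigr),\qquad s,t,m\in\Z.
\]

Consider those with $0\leq k<p$. For them $m$ is determined by $(s,t)$ and
satisfies $|m|\leq|s|+|t|$, so
\[
 \|v-(sa+tb)\|\leq(|s|+|t|)\,\eta\leq C\eta\,\|sa+tb\|,
 \qquad\eta=\|x-a\|+\|y-b\|+\|e\|,
\]
where $C$ depends only on $a$, $b$ and the norm. By
Lemma~\ref{lem:directions} and discreteness, there is a $\gamma>1$ such that
$\|sa+tb\|\geq\gamma$ whenever $|s|+|t|\geq2$. Take $\eta$ so small that
$(1-C\eta)\gamma>1+\eta$. Then $\|v\|>1+\eta\geq\|x\|$ whenever $|s|+|t|\geq2$.
The five remaining pairs $(s,t)$ give the zero element and
\[
 (q,x),\qquad(q+1,y),\qquad(q+2,e-y),\qquad(q+3,e-x).
\]
Thus $D(q-1)>\|x\|$, and $D(q),\ldots,D(q+3)$ are the four norms in
\eqref{eq:order}. These five values are distinct, and all are counted in
\eqref{eq:count}. Hence $g_N^{\|\cdot\|}(\alpha,L)\geq5$, and
Theorem~\ref{thm:main} gives equality.\qed

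\end{document}
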